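\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\H{\mathbb H}\def\R{\mathbb R}\def\F{\mathcal F}
\def\D{\mathcal D}\def\E{\mathcal E}\def\A{\mathcal A}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\covol}{covol}

\title{Fuchsian convex bodies: Hodge--Riemann relations\\ and the optimal Brunn--Minkowski exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fillastre proved that the covolume of Fuchsian convex bodies in the $(d+1)$-dimensional Minkowski space is convex, and that it satisfies reversed Alexandrov--Fenchel and Brunn--Minkowski inequalities. We strengthen this in two ways.

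First, we prove the mixed Hodge--Riemann relations and the hard Lefschetz theorem in every degree, for smooth Fuchsian convex bodies and for simple Fuchsian polyhedra. Degree one is the reversed Alexandrov--Fenchel inequality. In degree two the relations already fail for arbitrary bodies.

Second, for each maximal flat spacetime with compact hyperbolic Cauchy surface, we find all $p>0$ for which $\covol^{1/p}$ is convex. The largest one is an integer between $2$ and $d+1$. No regularity is assumed here.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper answers two questions suggested by the main result of \cite{Fil13}, the convexity of the covolume of Fuchsian convex bodies. Definitions are recalled in the next section.

The first question concerns the reversed Alexandrov--Fenchel inequality. It comes from the positivity of the quadratic form $u\mapsto\covol(u,u,C_1,\dots,C_{d-1})$, proved in \cite{Fil13} for $C^\infty_+$ bodies and for strongly isomorphic simple polyhedra. In Euclidean space, the Alexandrov--Fenchel inequality is the first of a series of inequalities, the Hodge--Riemann relations. They are due to McMullen \cite{McM93} for simple polytopes, see also \cite{Tim99}. For smooth bodies they were conjectured by Kotrbat\'y \cite{Kot21} and proved by Bernig, Kotrbat\'y and Wannerer \cite{BKW23}. They fail for general bodies \cite{vH21}. We show that the whole series has a Fuchsian counterpart, with the opposite sign. In both classes of bodies and for $1\le k\le (d+1)/2$,
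$$(-1)^{k-1}\covol(\alpha^2\,C_1\cdots C_{d+1-2k})\ge0$$
for every primitive polynomial $\alpha$ of degree $k$ in the bodies, and we describe the equality case (Theorem~\ref{thm:HR}). Hard Lefschetz theorems are obtained along the way.

The closest earlier results that we know involve no group. Khovanskii and Timorin \cite{KT14} proved the reversed Alexandrov--Fenchel inequality for coconvex bodies, see also \cite{Sch18}. Karu \cite{Kar19} proved Hodge--Riemann relations for finite fans with convex support. In algebraic geometry, the corresponding statements concern resolutions of isolated singularities \cite{Nav85,dCM05}. Our polyhedral argument is modelled on the restriction and Gysin maps of that theory. In the smooth case we reduce the problem to Timorin's linear theorem \cite{Tim98} by choosing a good potential, an idea used on K\"ahler manifolds by Dinh and Nguy\^en \cite{DN06}. Timorin's theorem is also central in \cite{BKW23}. Unlike \cite{Fil13} and \cite{BKW23}, we use no continuity method: negative curvature makes the quadratic form a sum of two terms of the same sign.

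The second question concerns the reversed Brunn--Minkowski inequality, which says that $\covol^{1/(d+1)}$ is convex. Adding translations to the Fuchsian group produces the flat spacetimes of \cite{Mes07,Bar05,Bon05}. There, Bonsante and Fillastre \cite{BF17} proved that the covolume itself is convex. Ablondi \cite{Abl26} proved strict convexity, in the wider setting of divisible cones. (For an $L_p$ theory in the Fuchsian case, see \cite{CT26}.) We show that in each of these flat spacetimes
$$\covol^{1/p}\ \text{ is convex if and only if }\ p\le q,$$
where $q\in\{2,\dots,d+1\}$ is the least dimension of a touching cone of the maximal domain (Theorem~\ref{thm:BM}). In particular $\sqrt{\covol}$ is always convex. Outside the Fuchsian case, the inequality with exponent $1/q$ is strict. The proof uses radial functions, as in the complemented Brunn--Minkowski inequality of \cite{MR14}. The rays from the origin are replaced by the normal rays of the Lorentzian Steiner formula \cite{Bon05,FV16}.

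Section~\ref{sec:def} fixes the notation and states the Hodge--Riemann relations. They are proved for $C^\infty_+$ bodies in Section~\ref{sec:reg} and for polyhedra in Section~\ref{sec:pol}; neither section uses the other. Section~\ref{sec:gen} deals with arbitrary bodies. It contains the counterexample and the optimal exponent.

\section{Definitions}\label{sec:def}

\subsection{Fuchsian convex bodies}

Let $d\ge2$, and endow $\R^{d+1}$ with $\la x,y\ra_-=x_1y_1+\dots+x_dy_d-x_{d+1}y_{d+1}$. Let $\F$ be the open future cone and $\H^d\subset\F$ the unit hyperboloid. Fix a discrete group $\Gamma$ of linear isometries preserving $\F$ and acting freely and cocompactly on $\H^d$. We write $M=\H^d/\Gamma$, and $g$ for its metric.

A \emph{$\Gamma$-convex body} is a non-empty $\Gamma$-invariant closed convex set $K$ contained in $\F$. Its \emph{covolume} is the volume of $(\F\setminus K)/\Gamma$. Its support function is $H_K(\eta)=\sup_{x\in K}\la x,\eta\ra_-$, for $\eta\in\F$. The restriction $h_K$ of $H_K$ to $\H^d$ is a negative function on $M$. We identify $K$, $H_K$ and $h_K$, and use the uniform distance on $M$. The body $B$ bounded by $\H^d$ has $h_B=-1$. The following facts are known.

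\begin{itemize}
\item[(F1)] The polarization of the covolume, called the \emph{mixed covolume}, is continuous, symmetric and Minkowski multilinear \cite[Lemma 5.4]{Fil13}. We extend it to differences of support functions by multilinearity.
\item[(F2)] The $C^\infty_+$ bodies are the negative smooth functions $h$ with $h'':=\nabla^2h-hg$ positive definite. They span $C^\infty(M)$. With $\det$ the mixed determinant \cite[\S3]{Fil13},
$$(d+1)\covol(u_0,\dots,u_d)=-\int_Mu_0\det(u_1'',\dots,u_d'').$$
\item[(F3)] Let $P$ be a simple $\Gamma$-convex polyhedron, with unit inward facet normals $\eta_i$. Let $[P]$ be the set of polyhedra with the same normal fan. It spans the space of invariant functions that are linear on the cones of this fan. For $K_0,\dots,K_d\in[P]$ \cite[\S4]{Fil13},
$$(d+1)\covol(K_0,\dots,K_d)=-\sum_{i\bmod\Gamma}h_{K_0}(\eta_i)\,V\big(F_i(K_1),\dots,F_i(K_d)\big),$$
where $V$ is the Euclidean mixed volume of the facets with normal $\eta_i$.
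\item[(F4)] Polyhedra are dense. Any finitely many of their normal fans are refined by the fan of one simple polyhedron \cite[Lemma 5.2 and its proof]{Fil13}. The $C^\infty_+$ bodies are dense too \cite[Appendix]{BF17}.
\end{itemize}
In \cite{BF17} the group preserves the orientation. The facts quoted from there extend to any $\Gamma$ by passing to a subgroup of index two and averaging support functions.

\subsection{Primitive polynomials}

By a \emph{polynomial} we mean a homogeneous element of the symmetric algebra of the vector space spanned by the support functions. By (F1), $\covol$ is a linear form on polynomials of degree $d+1$. For a polynomial $\pi$ of degree $m\le d$, we write $\pi\equiv0$ if
$$\covol(\pi\,L_1\cdots L_{d+1-m})=0\quad\text{for all $\Gamma$-convex bodies }L_1,\dots,L_{d+1-m}.$$

\begin{theorem}[Hodge--Riemann relations]\label{thm:HR}
Let $\mathcal P$ be either the class of $C^\infty_+$ $\Gamma$-convex bodies, or a class $[P]$ with $P$ simple. Let $1\le k\le(d+1)/2$, let $C_0,\dots,C_{d+1-2k}\in\mathcal P$, and let $\alpha$ be a polynomial of degree $k$ in elements of $\mathcal P$. If $k\ge2$, assume that $\alpha$ is \emph{primitive}: $\alpha\,C_0C_1\cdots C_{d+1-2k}\equiv0$. Then
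$$(-1)^{k-1}\covol(\alpha^2\,C_1\cdots C_{d+1-2k})\ge0,$$
and equality holds if and only if $\alpha\equiv0$.
\end{theorem}

The case $k=1$ is \cite[Theorems 3.11 and 4.13]{Fil13}.

\section{$C^\infty_+$ case}\label{sec:reg}

\subsection{Double forms}

We use the double forms of Calabi \cite{Cal61}. Let $\Lambda=\bigoplus\Lambda^{a,b}$ be the exterior algebra bundle of $T^*M\oplus T^*M$. A local orthonormal coframe gives anticommuting generators $e_i\in\Lambda^{1,0}$ and $f_i\in\Lambda^{0,1}$. We identify $\Lambda^{d,d}$ with $\R$ by means of $e_1f_1\cdots e_df_d$, so its sections can be integrated. A symmetric $2$-tensor $A$ is identified with $\sum A_{il}e_if_l$; in particular $g=\sum e_if_i$.

The operators $D'=\sum e_i\nabla_i$ and $D''=\sum f_i\nabla_i$ are odd derivations. By the divergence theorem, $\int D'\psi=0$ and $\int D''\psi=0$ whenever these integrands have bidegree $(d,d)$. Let $T_\pm$ be the even algebraic derivations with
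$$T_+f_i=e_i,\qquad T_+e_i=0,\qquad T_-e_i=f_i,\qquad T_-f_i=0.$$
They generate an action of $\mathfrak{sl}_2$, with $[T_+,T_-]=a-b$ on $\Lambda^{a,b}$. Moreover
$$[T_+,D'']=D',\qquad [T_-,D']=D'',\qquad [T_+,D']=[T_-,D'']=0 .$$
The curvature of $M$ enters only through the identity
\begin{equation}\label{eq:curv}
D'^2=g\,T_+ .
\end{equation}
To check it, note that both sides are even derivations which vanish on functions and on $\Lambda^{1,0}$. For $\theta=\sum\theta_lf_l$, the Ricci identity in curvature $-1$ reads $(\nabla^2_{il}-\nabla^2_{li})\theta=\theta_if_l-\theta_lf_i$. It gives $D'^2\theta=g\sum\theta_ie_i$.

Let $E^j=\Lambda^{j,j}\cap\ker T_+=\Lambda^{j,j}\cap\ker T_-$, and let $\E^j$ be its space of smooth sections. The fibre of $E^j$ is the irreducible $GL(d)$-module whose Young diagram has two columns of length $j$. Hence it is spanned by products of $j$ symmetric tensors. If $J$ is the automorphism exchanging $e_i$ and $f_i$, then $J=(-1)^j$ on $E^j$ and $JD'=D''J$.

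The product $\Lambda^{a,b}\times\Lambda^{d-a,d-b}\to\R$ is a perfect pairing, invariant under $\mathfrak{sl}_2$. So it is perfect on $E^j\times E^{d-j}$. For $j\geq1$ it is also perfect on $X\times Y$, where
$$X=\Lambda^{j,j-1}\cap\ker T_+,\qquad Y=\Lambda^{d-j,d-j+1}\cap\ker T_- ,$$
since these are the highest and the lowest weight vectors of the two-dimensional representations. For $\phi\in\E^j$ and a section $\xi$ of $X$, put
$$\D\phi=D'D''\phi-g\phi,\qquad \partial\xi=D''\xi-D'T_-\xi .$$
On functions, $\D u=u''$.

\begin{lemma}\label{lem:op}
\begin{enumerate}
\item[(i)] $\D\E^j\subset\E^{j+1}$, and $D'\D=D''\D=0$ on $\E^j$.
\item[(ii)] $\int\phi\,\D\psi=\int(\D\phi)\,\psi$ for $\phi\in\E^j$ and $\psi\in\E^{d-j-1}$.
\item[(iii)] For a section $\xi$ of $X$, we have $\partial\xi\in\E^j$ and $\D\partial\xi=0$. For $\psi\in\E^{d-j}$,
\begin{equation}\label{eq:adj}
\int(\partial\xi)\,\psi=2\int\xi\,D''\psi .
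\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in\E^j$. By \eqref{eq:curv}, $T_+\D\phi=D'^2\phi=0$ and $D'\D\phi=gT_+D''\phi-gD'\phi=0$. Then $D''\D\phi=[T_-,D']\D\phi=0$. This is (i). Next, $(D'D''+D''D')\phi=[T_-,D'^2]\phi=0$, and (ii) follows from two integrations by parts.

As $T_+T_-\xi=\xi$, we have $T_+\partial\xi=D'\xi-D'\xi=0$. Integration by parts gives
$$\int(\partial\xi)\psi=\int\xi D''\psi-\int(T_-\xi)D'\psi .$$
The product $\xi D'\psi$ lies in $\Lambda^{d+1,d-1}=0$. Applying $T_-$ to it gives $(T_-\xi)D'\psi=-\xi D''\psi$, hence \eqref{eq:adj}. Finally, $\int(\D\partial\xi)\chi=2\int\xi D''\D\chi=0$ for all $\chi\in\E^{d-j-1}$, so $\D\partial\xi=0$.
\end{proof}

A \emph{Codazzi tensor} is an $\omega\in\E^1$ with $D'\omega=0$, and hence $D''\omega=0$. Examples are $g$ and $\D u$. Multiplication by $\omega$ commutes with $D'$, $D''$, $T_\pm$ and $\D$.

We need the following linear result. In it, $\omega_0,\omega_1,\dots$ are positive definite symmetric tensors at one point.

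\begin{theorem}[Timorin \cite{Tim98}]\label{thm:lin}
\begin{enumerate}
\item[(i)] Let $2j\le d$ and $\Theta=\omega_1\cdots\omega_{d-2j}$. Multiplication by $\Theta$ is an isomorphism $E^j\to E^{d-j}$. If $0\ne\beta\in E^j$ and $\beta\Theta\omega_0=0$, then $(-1)^j\beta^2\Theta>0$.
\item[(ii)] Let $2j+1\le d$ and $\Theta=\omega_1\cdots\omega_{d-2j-1}$. If $0\neq\beta\in\Lambda^{j+1,j}$ and $\beta\Theta\omega_0=0$, then $\beta\,(J\beta)\,\Theta>0$.
\end{enumerate}
\end{theorem}

Timorin's statement is about $(a,b)$-forms on $\mathbb C^d$. A product $\Theta$ of $d-a-b$ positive $(1,1)$-forms is injective on them, and $\mathrm i^{a-b}(-1)^{\binom{a+b}2}\beta\bar\beta\Theta>0$ on the non-zero forms killed by $\Theta\omega_0$. To obtain the version above, set $e_l=dz_l$ and $f_l=\mathrm i\,d\bar z_l$. Then $\bar\beta=(-\mathrm i)^{a+b}J\beta$ for $\beta\in\Lambda^{a,b}$. The isomorphism restricts to $E^j$ because $\Theta$ commutes with $T_\pm$.

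\subsection{Hodge--Riemann relations and hard Lefschetz theorem}

For $1\le k\le d$, let $\A^k=\D\E^{k-1}$.

\begin{theorem}\label{thm:reg}
Let $1\le k\le(d+1)/2$. Let $\omega_0,\dots,\omega_{d+1-2k}$ be positive definite Codazzi tensors, and put $\Theta=\omega_1\cdots\omega_{d+1-2k}$.
\begin{enumerate}
\item[(i)] If $a=\D\phi\in\A^k$ is non-zero and $a\Theta\omega_0=0$, then $(-1)^k\int\phi\,a\,\Theta>0$.
\item[(ii)] Multiplication by $\Theta$ is a bijection $\A^k\to\A^{d+1-k}$.
\end{enumerate}
\end{theorem}

Put $j=k-1$ and $\Theta'=\Theta\omega_0$, a product of $d-2j$ factors. The main step is to choose a good potential $\phi$ for $a$.

\begin{lemma}\label{lem:gauge}
For every $\phi\in\E^j$ there are $\phi_n\in\E^j$ with $\D\phi_n=\D\phi$ and $(D''\phi_n)\Theta'\to0$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
If $j=0$, then $(D''\phi)\Theta'=0$ for degree reasons. Let $j\ge1$. We look for $\phi_n=\phi+\partial\xi_n$. The forms $(D''\psi)\Theta'$ with $\psi\in\E^j$ are sections of $Y$, and the continuous linear forms on $C^\infty(Y)$ are the distributional sections of $X$. Let $\xi$ be such a distribution, and suppose that it annihilates $(D''\partial\xi')\Theta'$ for every smooth section $\xi'$ of $X$. By the Hahn--Banach theorem, it is enough to prove that $\xi$ annihilates $(D''\phi)\Theta'$.

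Let $\beta=\partial\xi$. Using \eqref{eq:adj} twice,
$$0=2\int\xi\,(D''\partial\xi')\Theta'=\int\beta\,(\partial\xi')\,\Theta'=2\int\xi'\,(D''\beta)\Theta' .$$
So $\beta$ satisfies the first two of the equations
\begin{equation}\label{eq:syst}
A_2\beta:=\D\beta=0,\qquad A_1\beta:=(D''\beta)\Theta'=0,\qquad A_0\beta:=g\beta\Theta'=0 .
\end{equation}
The third follows, because $g\beta\Theta'=D'(A_1\beta)-(A_2\beta)\Theta'$.

We claim that the principal symbols of $A_0,A_1,A_2$ have no common kernel. Take the covector to be the first element of the coframe. Let $b\in E^j$ satisfy
$$e_1f_1b=0,\qquad f_1b\Theta'=0,\qquad gb\Theta'=0 .$$
Applying $T_+$ to the second equation gives $e_1b\Theta'=0$. By the first equation, $b$ lies in the ideal generated by $e_1$ and $f_1$. Hence $b^2\Theta'=0$. By the third equation and Theorem~\ref{thm:lin}(i), $b=0$. This proves the claim.

Consequently $\sum_{i=0}^2A_i^*(\nabla^*\nabla)^{2-i}A_i$ is an elliptic operator of order four. It kills $\beta$, so $\beta$ is smooth. We may therefore take $\psi=\beta\Theta'$ in \eqref{eq:adj}, and we get $\int\beta^2\Theta'=0$. Since $g\beta\Theta'=0$, Theorem~\ref{thm:lin}(i) gives $\beta=0$. Finally $2\int\xi(D''\phi)\Theta'=\int\beta\phi\Theta'=0$.
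\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) Take $\phi_n$ as in Lemma~\ref{lem:gauge}. As $a\Theta'=0$, both
$$(D'\phi_n)\Theta'=T_+\big((D''\phi_n)\Theta'\big)\qquad\text{and}\qquad g\phi_n\Theta'=D'\big((D''\phi_n)\Theta'\big)$$
tend to zero uniformly. By Lemma~\ref{lem:op}(ii), $\int\phi\,a\Theta=\int\phi_n\,a\Theta$. We integrate by parts and use $D''\phi_n=(-1)^jJD'\phi_n$:
\begin{equation}\label{eq:sum}
(-1)^k\int\phi\,a\,\Theta=\int(D'\phi_n)(JD'\phi_n)\,\Theta+(-1)^j\int\phi_n^2\,g\Theta .
\end{equation}
If a quadratic form $Q$ on a vector bundle over a compact base is positive definite on the kernel of a bundle map $A$, then $Q(v)\ge c|v|^2-C|Av|^2$ for some $c,C>0$. By Theorem~\ref{thm:lin}, this applies to the first integrand with $Av=v\Theta'$, and to the second with $Av=vg\Theta'$. So \eqref{eq:sum} is at least $c\|\phi_n\|^2_{L^2}-o(1)$. If it were not positive, we would have $\phi_n\to0$ in $L^2$. Then $a=\D\phi_n$ would vanish.

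(ii) Injectivity follows from (i). For surjectivity, let $P=\Theta\D:\E^j\to\E^{d-j}$. We have $D'P=0$, and we first show that the symbol sequence of $(P,D')$ is exact. Let $s\in E^{d-j}$ with $e_1s=0$. Applying $T_-$ gives $f_1s=0$. So $s=e_1f_1s'$, where $s'$ involves only the indices $2,\dots,d$, and $T_+s'=0$. By Theorem~\ref{thm:lin}(i) in dimension $d-1$, we get $s=e_1f_1\Theta b$ with $b\in E^j$, as required.

Hence $PP^*+(D'^*D')^2$ is elliptic and self-adjoint on $\E^{d-j}$. Any $s=\D\psi\in\A^{d-j}$ can thus be written as
$$s=s_0+PP^*\chi+(D'^*D')^2\chi,\qquad P^*s_0=0,\quad D's_0=0 .$$
The last term lies both in $\ker D'$ and in the image of $D'^*$, so it is zero. Let $\phi_0\in\E^j$ be such that $\int\phi_0t=\la s_0,t\ra_{L^2}$ for all $t\in\E^{d-j}$. By Lemma~\ref{lem:op}(ii), $P^*s_0=0$ means that $P\phi_0=0$. By injectivity, $\D\phi_0=0$. Therefore
$$\|s_0\|_{L^2}^2=\la s_0,s\ra_{L^2}=\int\phi_0\D\psi=0,$$
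and $s$ is in the image of $P$.
\end{proof}

\subsection{Mixed covolume}

\begin{proof}[Proof of Theorem~\ref{thm:HR} for $C^\infty_+$ bodies]
Let $\pi\mapsto\hat\pi$ be the algebra homomorphism that sends a smooth function $u$ to $\D u$. Formula (F2) becomes
\begin{equation}\label{eq:covreg}
(d+1)!\covol(u_0\cdots u_d)=-\int u_0\,\D u_1\cdots\D u_d .
\end{equation}
At a given point, $\D u$ can be any symmetric tensor, and products of symmetric tensors span $E^{d-m}$. Together with (F1) and (F4), this shows that for $\pi$ of degree $m\le d$ we have $\pi\equiv0$ if and only if $\hat\pi=0$.

Write $\alpha=\sum u_1\cdots u_k$, and put $\phi=\sum u_1\D u_2\cdots\D u_k$ and $\omega_i=\D h_{C_i}$. Then $\hat\alpha=\D\phi$. We have $\hat\alpha\Theta\omega_0=0$, by hypothesis if $k\ge2$ and for degree reasons if $k=1$. By \eqref{eq:covreg},
$$(d+1)!\covol(\alpha^2C_1\cdots C_{d+1-2k})=-\int\phi\,\hat\alpha\,\Theta .$$
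Theorem~\ref{thm:reg}(i) concludes the proof.
\end{proof}

Here is a consequence of the case $k=2$. For a $C^\infty_+$ body $K$, let $V_i=\covol(K^iB^{d+1-i})$. The reversed Alexandrov--Fenchel inequality gives $V_4-V_2^2/V_0\ge0$. We can now bound this quantity from above. Let $s_2$ be the average of the products $r_ir_l$, $i<l$, of the radii of curvature of $K$. Let $\bar s_2$ be its mean on $M$, and $\lambda_1$ the first positive eigenvalue of $-\Delta$ on $M$.

\begin{corollary}
If $d\ge3$, then
$$V_4-\frac{V_2^2}{V_0}\le\frac{d}{(d+1)(d+\lambda_1)}\int_M(s_2-\bar s_2)^2,$$
and the constant is optimal.
\end{corollary}

\begin{proof}
Let $u=-d\,(d-\Delta)^{-1}s_2$. Then $\alpha=K^2-uB$ is primitive when all $C_i$ equal $B$. Hence
$$0\ge\covol(\alpha^2B^{d-3})=\covol(\alpha K^2B^{d-3})=V_4+\frac1{d+1}\int_Mu\,s_2 .$$
Now expand $s_2$ in eigenfunctions, and use $(d+1)V_2=\int_Ms_2$ and $(d+1)V_0=\mathrm{vol}(M)$. For optimality, let $h_K=-1+\varepsilon v$ with $\Delta v=-\lambda_1v$ and $\|v\|_{L^2}=1$. Both sides are then $\frac{4(d+\lambda_1)}{d(d+1)}\varepsilon^2+O(\varepsilon^3)$.
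\end{proof}

\section{Polyhedral case}\label{sec:pol}

\subsection{Algebras of the faces}

Let $F$ be a simple Euclidean polytope of dimension $m$. Take the symmetric algebra of its space of support vectors, with the linear form $\int_Fu_1\cdots u_m=m!\,V(u_1,\dots,u_m)$ in degree $m$. Let $A(F)=\bigoplus_{j=0}^mA^j(F)$ be its quotient by the kernel of the resulting pairing. The following facts are in \cite{McM93,Tim99}; for the mixed form of (T3) see also \cite{Cat08}.

\begin{itemize}
\item[(T1)] The pairing $A^j(F)\times A^{m-j}(F)\to\R$ is perfect. An element $a\in A^j(F)$ is zero if and only if $\int_Ga|_G=0$ for all $j$-dimensional faces $G$.
\item[(T2)] Here the restriction to a face $G$ is a surjective algebra homomorphism $A(F)\to A(G)$. If $G$ is a facet and $\mathbf e_G$ is the corresponding basis support vector, then $\int_F\mathbf e_G\,a=\int_Ga|_G$.
\item[(T3)] Let $2j\le m$, and let $\ell_0,\dots,\ell_{m-2j}$ be classes of polytopes strongly isomorphic to $F$. If $0\ne a\in A^j(F)$ and $a\,\ell_0\cdots\ell_{m-2j}=0$, then $(-1)^j\int_Fa^2\ell_1\cdots\ell_{m-2j}>0$.
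\end{itemize}

Fix a simple $\Gamma$-convex polyhedron $P$. Let $F_i$ be all its facets, $\eta_i$ their normals, and $h_i=-h_P(\eta_i)>0$. If $F_i$ and $F_l$ are adjacent, put $F_{il}=F_i\cap F_l$ and let $\varphi_{il}$ be the hyperbolic distance between $\eta_i$ and $\eta_l$. The faces are compact, so $\Gamma$ acts freely on them, with finitely many orbits.

Let $u$ be a function on $\F$, not necessarily invariant, which is linear on the cones of the normal fan. It defines a class $u|_G\in A^1(G)$ for each face $G$. Namely, take the directional derivative of $u$ at a relative interior point of the normal cone of $G$, along the vectors parallel to $G$. This is compatible with further restriction. For $u\in[P]$ it gives the class of the corresponding face.

Let $x_l$ be the function of this kind with $x_l(\eta_i)=\delta_{il}$. The outer unit normal of $F_{il}$ in $F_i$ is $(\eta_l-\cosh\varphi_{il}\,\eta_i)/\sinh\varphi_{il}$. Hence, for $l\ne i$,
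\begin{equation}\label{eq:xl}
x_l|_{F_i}=\frac{\mathbf e_{F_{il}}}{\sinh\varphi_{il}}\ \text{ if $F_l$ is adjacent to $F_i$},\qquad x_l|_{F_i}=0\ \text{ otherwise}.
\end{equation}
We write $\ell=H_P=-\sum h_lx_l$. The minus sign plays the role of the negative curvature in Section~\ref{sec:reg}.

Let $X^j$ be the space of invariant families $\phi_i\in A^j(F_i)$. Let $Y^j$ be the space of invariant families $\xi_{il}=-\xi_{li}\in A^j(F_{il})$. These spaces have finite dimension. By (T1) they carry perfect pairings $X^j\times X^{d-j}\to\R$ and $Y^j\times Y^{d-1-j}\to\R$, given by
$$\la\phi,\psi\ra=\sum_{F_i\bmod\Gamma}h_i\int_{F_i}\phi_i\psi_i,\qquad
\la\xi,\zeta\ra=\sum_{F_{il}\bmod\Gamma}\frac{h_ih_l}{\sinh\varphi_{il}}\int_{F_{il}}\xi_{il}\zeta_{il}.$$
Define $\delta:X^j\to Y^j$, $\partial:Y^j\to X^{j+1}$ and $\D:X^j\to X^{j+1}$ by
$$(\delta\phi)_{il}=\phi_l|_{F_{il}}-\phi_i|_{F_{il}},\qquad(\partial\xi)_i=\sum_{l\text{ adjacent to }i}h_lx_l\,\tilde\xi_{il},\qquad\D=\partial\delta-\ell .$$
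Here $\tilde\xi_{il}\in A^j(F_i)$ is any lift of $\xi_{il}$. By (T1), (T2) and \eqref{eq:xl}, the choice of the lift does not matter. The three operators commute with multiplication by elements of $[P]$.

\begin{lemma}\label{lem:oppol}
We have $\la\partial\xi,\phi\ra=-\la\xi,\delta\phi\ra$, so $\D$ is self-adjoint. Moreover $\delta\D=0$ and $\D\partial=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:xl} and (T2), the face $F_{il}$ contributes $\frac{h_ih_l}{\sinh\varphi_{il}}\int_{F_{il}}(\xi_{il}\phi_i+\xi_{li}\phi_l)$ to $\la\partial\xi,\phi\ra$. This gives the first formula.

For each $l$, choose a polynomial $\tilde\phi_l$ in the functions $x_i$ whose restriction to $F_l$ is $\phi_l$. In $A(F_i)$,
\begin{equation}\label{eq:Dpol}
(\D\phi)_i=\sum_{l\neq i}h_lx_l(\tilde\phi_l-\phi_i)+\sum_lh_lx_l\phi_i=\Big(\sum_lh_lx_l\tilde\phi_l\Big)\Big|_{F_i}.
\end{equation}
So the components of $\D\phi$ are restrictions of one locally finite sum, and $\delta\D\phi=0$. Taking adjoints gives $\D\partial=0$.
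\end{proof}

\subsection{Hodge--Riemann relations and hard Lefschetz theorem}

For $1\le k\le d$, let $\A^k=\D X^{k-1}$.

\begin{theorem}\label{thm:pol}
Let $1\le k\le(d+1)/2$ and $C_0,\dots,C_{d+1-2k}\in[P]$, and put $\Theta=C_1\cdots C_{d+1-2k}$.
\begin{enumerate}
\item[(i)] If $a=\D\phi\in\A^k$ is non-zero and $a\Theta C_0=0$, then $(-1)^k\la\phi,a\Theta\ra>0$.
\item[(ii)] Multiplication by $\Theta$ is a bijection $\A^k\to\A^{d+1-k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j=k-1$, $\Theta'=\Theta C_0$ and $N=\partial Y^{j-1}\subset X^j$, with $N=0$ if $j=0$. Consider the symmetric form $\la\,\cdot\,,\,\cdot\,\Theta'\ra$ on $X^j$. By Lemma~\ref{lem:oppol}, the orthogonal of $N$ is
$$N^\perp=\{\beta\in X^j:(\delta\beta)\Theta'=0\}.$$
For $\beta\in N^\perp$, the definition of $\D$ gives
\begin{equation}\label{eq:perp}
\ell\beta\Theta'=-(\D\beta)\Theta' .
\end{equation}
Suppose $\beta\in N\cap N^\perp$. Then $\D\beta=0$, so $\ell\beta\Theta'=0$; also $\la\beta,\beta\Theta'\ra=0$. By (T3) on each facet, $\beta=0$. Hence $X^j=N\oplus N^\perp$.

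Adding an element of $N$ to $\phi$ changes neither $a$ nor $\la\phi,a\Theta\ra$. So we may assume $\phi\in N^\perp$. Then $(\delta\phi)\Theta C_0=0$, and $\phi\,\ell\,\Theta C_0=0$ by \eqref{eq:perp}. Now
$$(-1)^k\la\phi,a\Theta\ra=(-1)^j\la\delta\phi,(\delta\phi)\Theta\ra+(-1)^j\la\phi,\phi\,\ell\Theta\ra .$$
The first term is non-negative, by (T3) on the faces $F_{il}$. The second is positive, by (T3) on the facets, since $\phi\ne0$. This proves (i), and the injectivity in (ii). As $\D$ is self-adjoint, $(\D\phi,\D\psi)\mapsto\la\phi,\D\psi\ra$ is a perfect pairing between $\A^k$ and $\A^{d+1-k}$. So these spaces have the same dimension.
\end{proof}

\subsection{Mixed covolume}

For a polynomial $\pi$ of degree $m$ in elements of $[P]$, let $\hat\pi\in X^m$ be the family of its restrictions to the facets. Formula (F3) becomes
\begin{equation}\label{eq:covpol}
(d+1)!\covol(u_0\cdots u_d)=-\sum_{i\bmod\Gamma}u_0(\eta_i)\int_{F_i}u_1\cdots u_d .
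\end{equation}

\begin{lemma}\label{lem:null}
If $1\le m\le d$, then $\pi\equiv0$ if and only if $\hat\pi=0$.
\end{lemma}

\begin{proof}
By (T1), $\hat\pi=0$ means that $\int_G\pi=0$ for all $m$-faces $G$ of $P$. Let $Q$ be a simple polyhedron whose fan refines that of $P$, and let $G'$ be an $m$-face of $Q$. Let $G$ be the face of $P$ with the smallest normal cone containing that of $G'$. Then $\int_{G'}\pi$ is a combination of mixed volumes of faces corresponding to $G$. It equals $\int_G\pi$ if $\dim G=m$, and it is zero if $\dim G<m$. Every $m$-face $G$ arises in this way. So the condition $\hat\pi=0$ is the same for $P$ and for $Q$.

Suppose $\hat\pi=0$. Given polyhedra $L_1,\dots,L_{d+1-m}$, choose $Q$ refining their fans too. Then \eqref{eq:covpol} for $Q$ gives $\covol(\pi L_1\cdots L_{d+1-m})=0$. By density, $\pi\equiv0$.

Conversely, suppose $\pi\equiv0$. Choose $Q$ refining also the fan of a polyhedron at distance $\varepsilon$ from $B$. If $\eta,\eta'\in\H^d$ are at distance $s$ and lie in one cone of that fan, evaluating its support function at $\eta+\eta'$ gives $\cosh(s/2)\le\frac{1+\varepsilon}{1-\varepsilon}$. So, for small $\varepsilon$, the facets of $Q$ meeting a given facet belong to distinct orbits.

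We now use the notation $F_i,x_i$ for $Q$, and put $u_i=\sum_{\gamma\in\Gamma}x_{\gamma i}$. Let $G'=F_{i_0}\cap\dots\cap F_{i_r}$ be an $m$-face, with $r=d-m$. By \eqref{eq:covpol},
$$0=(d+1)!\covol(u_{i_0}\cdots u_{i_r}\pi)=-\int_{F_{i_0}}x_{i_1}\cdots x_{i_r}\pi .$$
By repeated use of (T2), the last integral is a positive multiple of $\int_{G'}\pi$. So $\hat\pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR} for polyhedra]
Write $\alpha=\sum u_1\cdots u_k$, and put
$$\phi_i=\sum\frac{u_1(\eta_i)}{h_i}\,(u_2\cdots u_k)|_{F_i}.$$
By \eqref{eq:Dpol}, $\D\phi=\hat\alpha$. By \eqref{eq:covpol}, $(d+1)!\covol(\alpha^2\Theta)=-\la\phi,\hat\alpha\Theta\ra$. We have $\hat\alpha\Theta C_0=0$, by Lemma~\ref{lem:null} if $k\ge2$ and for degree reasons if $k=1$. The inequality and its equality case follow from Theorem~\ref{thm:pol}(i) and Lemma~\ref{lem:null}.
\end{proof}

\section{General case}\label{sec:gen}

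\subsection{A counterexample in degree two}

For $k=1$, the inequality of Theorem~\ref{thm:HR} extends to all $\Gamma$-convex bodies by approximation. For $k=2$ it does not, as in the Euclidean case \cite{vH21}. The two classes of bodies cannot even be mixed.

\begin{proposition}
Let $d\ge3$ and $k=2$. Let $C_0$ be any $\Gamma$-convex polyhedron, and $C_1=\dots=C_{d-3}=B$. There is a primitive quadratic polynomial $\alpha$ in $C^\infty_+$ bodies with $\covol(\alpha^2B^{d-3})>0$.
\end{proposition}

\begin{proof}
Let $U\subset M$ be a small ball which lifts to the interior of a maximal cone of the fan of $C_0$. On $U$, the function $h_{C_0}$ is the restriction of a linear form, so $\D h_{C_0}=0$ there. Let $u\neq0$ be smooth with compact support in $U$, and put $\alpha=uB$. By continuity, \eqref{eq:covreg} remains valid for $u_0=h_{C_0}$. So, for smooth $v$,
$$(d+1)!\covol(C_0\,\alpha\,B^{d-3}v)=-\int_Uh_{C_0}\,\D u\,\D v\,g^{d-2}=-\int_Uu\,\D h_{C_0}\,\D v\,g^{d-2}=0 .$$
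By density, $\alpha$ is primitive. But $\covol(\alpha^2B^{d-3})=\covol(u^2B^{d-1})>0$, by the case $k=1$.
\end{proof}

\subsection{Convexity of the covolume in flat spacetimes}

Let $\tau:\Gamma\to\R^{d+1}$ be a cocycle, and let $\Gamma_\tau$ be the group of the maps $x\mapsto\gamma x+\tau_\gamma$. A \emph{$\tau$-convex set} is a non-empty proper closed convex set, invariant under $\Gamma_\tau$ and containing the future of each of its points. We use the following facts from \cite{Bon05} and \cite[\S3 and Appendix]{BF17}.

\begin{itemize}
\item[(S1)] A $\tau$-convex set $K$ is determined by $H_K$, which is finite on $\F$. Two such support functions differ by a $\Gamma$-invariant function. If $K$ and $L$ are $\tau$-convex, so are $(1-t)K+tL$ for $0\le t\le1$ and $K+sB$ for $s>0$.
\item[(S2)] There is a largest $\tau$-convex set $\Omega_\tau$. The group $\Gamma_\tau$ acts freely and properly on its interior. On the unit ball of the hyperplane $\{x_{d+1}=1\}$, its support function is the convex envelope of a continuous function on the boundary sphere.
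\item[(S3)] The volume $\covol(K)$ of $(\operatorname{int}\Omega_\tau\setminus K)/\Gamma_\tau$ is finite. It is continuous for the uniform distance between support functions on $\H^d$. The $C^\infty_+$ $\tau$-convex sets are dense.
\end{itemize}

For $\eta\in\F$, let $\nu(\eta)$ be the largest dimension of a convex subset of $\F$ which contains $\eta$ in its relative interior and on which $H_{\Omega_\tau}$ is affine. This is the dimension of the touching cone of $\Omega_\tau$ at $\eta$. Put
$$q=q(\tau)=\min_{\eta\in\F}\nu(\eta).$$
By (S2) and Carath\'eodory's theorem, each point of the ball is interior to a segment of the ball on which the support function is affine. By homogeneity, $q\ge2$. Moreover $q=d+1$ if and only if $H_{\Omega_\tau}$ is linear. This means that $\Gamma_\tau$ has a fixed point, which is the Fuchsian case up to a translation.

\begin{theorem}[Optimal reversed Brunn--Minkowski inequality]\label{thm:BM}
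For all $\tau$-convex sets $K,L$ and all $0<t<1$,
\begin{equation}\label{eq:BM}
\covol\big((1-t)K+tL\big)^{1/q}\le(1-t)\covol(K)^{1/q}+t\covol(L)^{1/q}.
\end{equation}
If $\Gamma_\tau$ has no fixed point, equality holds only for $K=L$. For $p>0$, the function $\covol^{1/p}$ is convex on the $\tau$-convex sets if and only if $p\le q$.
\end{theorem}

For $\tau=0$, \eqref{eq:BM} is the reversed Brunn--Minkowski inequality of \cite{Fil13}. For $d=2$, every non-Fuchsian spacetime has $q=2$.

We first write the covolume as a limit of sums of powers of radial functions. Let $\Omega_n$ be $C^\infty_+$ $\tau$-convex sets converging to $\Omega_\tau$. Let $H_n$ be their support functions, $h_n$ the restrictions to $\H^d$, and $W_n=h_n''$. Each $W_n$ is a positive definite tensor on $M$. For $1\le i\le d+1$, define a measure on $M$ by
$$\mu_{n,i}=\tfrac1i\,\sigma_{d+1-i}(W_n)\,\mathrm dM,$$
where $\sigma_j$ is the $j$th elementary symmetric function of the eigenvalues. For a $\tau$-convex set $K$ and $\eta\in\H^d$, put
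$$\rho^n_K(\eta)=\min\{s\ge0:\nabla H_n(\eta)+s\eta\in K\},$$
where $\nabla$ is the Lorentzian gradient. This function is $\Gamma$-invariant and lower semicontinuous. It satisfies
\begin{equation}\label{eq:rho}
h_n-h_K\le\rho^n_K\le\max(h_{\Omega_\tau}-h_K).
\end{equation}
For the first inequality, pair the point $\nabla H_n(\eta)+\rho^n_K(\eta)\eta\in K$ with $\eta$. The second holds because $\Omega_\tau+sB\subset K$ when $s\geq\max(h_{\Omega_\tau}-h_K)$.

\begin{lemma}\label{lem:radial}
The masses $\mu_{n,i}(M)$ converge to numbers $a_i$, and $a_i>0$ if and only if $i\ge q$. We have $\covol(\Omega_\tau+sB)=\sum_{i\geq q}a_is^i$. For every $\tau$-convex set $K$,
\begin{equation}\label{eq:radial}
\covol(K)=\lim_{n\to\infty}\sum_{i=q}^{d+1}\int_M(\rho^n_K)^i\,\mathrm d\mu_{n,i}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the equivariant map $(\eta,s)\mapsto\nabla H_n(\eta)+s\eta$ from $\H^d\times(0,\infty)$ to the interior of $\Omega_n$. If $x$ is the image of $(\eta,s)$, then
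$$h_n(\eta')-\la x,\eta'\ra_-\ge s\cosh\operatorname{dist}(\eta,\eta')\qquad\text{for all }\eta'\in\H^d,$$
with equality at $\eta'=\eta$. So $x$ determines $(\eta,s)$. Conversely, for any interior point $x$, the left-hand side is a positive proper function of $\eta'$. If it attains its minimum $s$ at $\eta$, then $x=\nabla H_n(\eta)+s\eta$. So the map is bijective. Its Jacobian is $\det(W_n+s\,\mathrm{Id})>0$. Integrating in $s$, we get
\begin{equation}\label{eq:vol}
\mathrm{vol}\big((\operatorname{int}\Omega_n\setminus K)/\Gamma_\tau\big)=\sum_{i=1}^{d+1}\int_M(\rho^n_K)^i\,\mathrm d\mu_{n,i}.
\end{equation}
For $K=\Omega_n+sB$ this reads
$$\covol(\Omega_n+sB)-\covol(\Omega_n)=\sum_i\mu_{n,i}(M)s^i .$$
By (S3), the masses converge, and $\covol(\Omega_\tau+sB)=\sum_ia_is^i$.

To see which $a_i$ vanish, fix a relatively compact open set $U\subset\H^d$. The gradients $\nabla H_n$ are uniformly bounded on $U$. So we can intersect all the $\Omega_n$ and $\Omega_\tau$ with one half-space $\{x_{d+1}\le R\}$ without changing their support functions on $U$. This gives a convergent sequence of Euclidean convex bodies. We regard $U$ as a set of Euclidean normals.

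The Euclidean and the Lorentzian radii of curvature are the eigenvalues of the same non-negative form, the Hessian of $H_n$ on $\R^{d+1}/\R\eta$, for two inner products which are uniformly comparable on $U$. Hence, on $U$, the measure $\mu_{n,i}$ and the Euclidean area measure $S_{d+1-i}$ of the truncated $\Omega_n$ are bounded by constant multiples of each other, independently of $n$. Area measures are weakly continuous. So $a_i=0$ if and only if, for every $U$, the measure $S_{d+1-i}$ of the truncated $\Omega_\tau$ vanishes on $U$.

By \cite[Theorem 4.5.3]{Sch14}, the support of $S_{d+1-i}$ is the closure of the set of normals whose touching cone has dimension at most $i$. Thus $a_i=0$ if and only if $\nu>i$ everywhere, that is, $i<q$.

Finally, the left-hand side of \eqref{eq:vol} differs from $\covol(K)$ by at most $\covol(\Omega_n)$, which tends to $0$. By \eqref{eq:rho}, the terms with $i<q$ tend to $0$. This gives \eqref{eq:radial}.
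\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Let $K_t=(1-t)K+tL$. A convex combination of two points of a ray lies on that ray, so
$$\rho^n_{K_t}\le(1-t)\rho^n_K+t\rho^n_L .$$
Pass to a subsequence along which, for each $i\geq q$, the $L^i(\mu_{n,i})$ norms of $\rho^n_K$, of $\rho_L^n$ and of $(1-t)\rho^n_K+t\rho^n_L$ converge. Call the limits $x_i$, $y_i$ and $z_i$. Then $z_i\le(1-t)x_i+ty_i$. We use \eqref{eq:radial}, then the convexity of $s\mapsto s^{i/q}$ for $i\ge q$, then the triangle inequality in $\ell^q$:
\begin{align*}
\covol(K_t)^{1/q}&\le\Big(\sum_{i\ge q}z_i^i\Big)^{1/q}
\le\Big(\sum_{i\ge q}\big((1-t)x_i^{i/q}+ty_i^{i/q}\big)^q\Big)^{1/q}\\
&\le(1-t)\Big(\sum_{i\ge q}x_i^i\Big)^{1/q}+t\Big(\sum_{i\ge q}y_i^i\Big)^{1/q}.
\end{align*}
By \eqref{eq:radial} again, this is \eqref{eq:BM}.

It follows that $\covol^{1/p}$ is convex for $p\le q$. For $p>q$, consider the segment $\Omega_\tau+sB$, $0\le s\le1$. Along it, $\covol^{1/p}$ vanishes at $s=0$ and is equivalent to $a_q^{1/p}s^{q/p}$ as $s\to0$. So it is not convex.

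Suppose now that $q\le d$ and that equality holds in \eqref{eq:BM}. By convexity we may take $t=1/2$. The function $s\mapsto s^{(d+1)/q}$ is strictly convex, so $x_{d+1}=y_{d+1}$. If this number is zero, then $K=L=\Omega_\tau$, by \eqref{eq:rho} and because $\mu_{n,d+1}=\mathrm dM/(d+1)$.

Otherwise, equality in the triangle inequality of $\ell^q$, with $q\ge2$, forces the vectors $(x_i^{i/q})$ and $(y_i^{i/q})$ to be proportional. Their last entries are equal and non-zero, so $x_i=y_i$, and then $z_i=x_i$, for all $i\ge q$. Clarkson's inequality now gives $\|\rho^n_K-\rho^n_L\|_{L^i(\mu_{n,i})}\to0$ for these $i$. As the radial functions are uniformly bounded, and $\mu_{n,i}(M)\to0$ for $i<q$,
$$\sum_{i=1}^{d+1}\int_M\big|(\rho^n_K)^i-(\rho^n_L)^i\big|\,\mathrm d\mu_{n,i}\longrightarrow0 .$$
This sum is the volume, modulo $\Gamma_\tau$, of the part of the symmetric difference of $K$ and $L$ that lies in $\Omega_n$. Hence the symmetric difference has volume zero. As $K$ and $L$ are closed convex sets with non-empty interior, $K=L$.
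\end{proof}

\paragraph{Remark on reference bodies in flat spacetimes}
If $C$ is a $C^\infty_+$ $\tau$-convex set, then $h_C''$ is a positive definite Codazzi tensor on $M$. So in Theorem~\ref{thm:reg} the reference bodies may be taken in arbitrary flat spacetimes over $M$, each with its own cocycle.

\end{document}
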